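\documentclass{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}

\begin{document}
\title{Toroidal quotients of Coxeter groups and a uniform $2\pi$ theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take any Coxeter group of finite rank, and factor out a lattice of translations in each irreducible affine parabolic subgroup. The groups of universal locally toroidal polytopes arise in this way, as does the $Y$-presentation of the Bimonster. We prove that nothing collapses once all the lattices have level at least $100$. The quotient has the prescribed parabolics, satisfies the intersection property, is a $\CAT(0)$ group, and is infinite unless all components of the diagram are spherical or affine. The constant does not depend on the diagram, and the lattices may be chosen independently. We determine when the quotient is hyperbolic, and show that it is then virtually special, so that the prescribed parabolics also occur together in finite groups. For $Y$-shaped diagrams we obtain smaller bounds.
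\end{abstract}
\maketitle

\section{Introduction and results}
A number of remarkable finite groups are obtained from an infinite Coxeter group by making its affine parabolic subgroups finite. One such relation, in the $\tilde E_6$-parabolic of $Y_{555}$, yields the wreath square of the Monster \cite{CNS,Iv}. The universal locally toroidal polytopes studied by P.~McMullen and E.~Schulte \cite{MS} have groups of the same kind.

D.~Pasechnik \cite{Pa} connected the two subjects, finding inside $\mathit{Fi}_{22}$ the group of a new polytope of type $\{3,3,4,3,3\}$. He also showed that two infinite series listed in \cite{MS} collapse: there the relation in one affine parabolic forces a relation in the other. In \cite[Remark~1]{Pa} he records the problem, due to A.\,A.~Ivanov, of recognising the quotients of $Y_{332}$ defined by arbitrary lattices in $\tilde E_6$ and $\tilde E_7$.

The same two questions underlie all these problems. Do the prescribed parabolics survive in the quotient, and is the quotient finite? We answer both for all Coxeter groups at once, provided that no lattice has small level.

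Let $(W,S)$ be a Coxeter system with $S$ finite, and put $W_T:=\langle T\rangle$ for $T\subseteq S$. By an \emph{affine} subset we mean one that spans a connected diagram of affine type, $\tilde A_1$ included. We call $T$ \emph{tame} if each of its components is spherical or affine, and \emph{wild} otherwise.

For affine $J$, the group $W_J$ is the affine Weyl group of a root system $\Phi_J$. It acts on a Euclidean space $E_J$ with reflecting hyperplanes $\alpha=k$, where $\alpha\in\Phi_J$ and $k\in\Z$. For each affine $J\subseteq S$ choose a normal subgroup $\Lambda_J$ of $W_J$ consisting of translations. It is either trivial or of finite index. Its \emph{level} is the largest integer dividing all the numbers $\alpha(\lambda)$, for $\alpha\in\Phi_J$ and $\lambda\in\Lambda_J$; the trivial subgroup has level $\infty$. Thus the $n$-th powers of all translations form a subgroup of level at least $n$. Set
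\[
G_T:=W_T/\langle\!\langle \Lambda_J\mid J\subseteq T\rangle\!\rangle,\qquad G:=G_S .
\]

\begin{theorem}\label{th:main}
Suppose that every $\Lambda_J$ has level at least $100$.
\begin{enumerate}
\item Each $G_T$ embeds in $G$, and $G_T\cap G_U=G_{T\cap U}$ for all $T,U\subseteq S$.
\item $G$ acts isometrically on a complete $\CAT(0)$ complex, with compact fundamental domain. The point stabilisers are the conjugates of the $G_T$ with $T$ tame. In particular, if no $\Lambda_J$ is trivial, then $G$ is a $\CAT(0)$ group.
\item If $S$ is wild, then $G$ is infinite.
\end{enumerate}
\end{theorem}

So, in every rank, a collapse or a sporadic finite quotient requires a lattice of level less than $100$. Some bound is needed, as the examples above show; we do not expect $100$ to be optimal.

The next result extends Moussong's hyperbolicity criterion to the groups $G$, and supplies finite quotients. Two subsets of $S$ \emph{commute} if they are disjoint and no edge of the diagram joins them.

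\begin{theorem}\label{th:hyp}
Suppose that every $\Lambda_J$ is nontrivial and has level at least $100$. Then $G$ is word hyperbolic if and only if no two wild subsets of $S$ commute. In this case $G$ is a $\CAT(-1)$ group and is virtually special, hence linear and residually finite. If, moreover, $S$ is wild, then $G$ has infinitely many finite quotients in which all the $W_J/\Lambda_J$ embed.
\end{theorem}

The condition holds for all the diagrams $Y_{pqr}$ and $[3^m,4,3^n]$ considered in \cite{Pa}. For string diagrams, Theorem~\ref{th:main} reads as follows.

\begin{coro}\label{cor:poly}
Let $\{p_1,\dots,p_{r-1}\}$ be a Schl\"afli symbol with $3\le p_i<\infty$. For each run of consecutive entries that is the symbol of a Euclidean tessellation, choose a regular toroid of that type, with type vector $(s,\dots,s,0,\dots,0)$ for some $s\geq100$. Then there is a regular $r$-polytope of type $\{p_1,\dots,p_{r-1}\}$ with exactly these toroidal sections. The universal one is infinite, unless the whole symbol is spherical or Euclidean.
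\end{coro}

Indeed, such a toroid is defined by a lattice of level at least $s$, and Theorem~\ref{th:main}(1) says that $G$ is a string C-group with the required parabolics, cf. \cite[Sect.~2E]{MS}.

For $Y_{pqr}$, the simply laced tree with arms of $p$, $q$ and $r$ nodes, the method gives much better bounds. We scale $E_J$ so that the shortest translations in $W_J$ have length $1$.

\begin{theorem}\label{th:Y}
Let $W=Y_{pqr}$, and suppose that all nonzero vectors in all the $\Lambda_J$ have length at least $11$. Then (1)--(3) of Theorem~\ref{th:main} hold, and $G$ is hyperbolic if no $\Lambda_J$ is trivial. For $Y_{332}$ the bound $11$ may be replaced by $8$.
\end{theorem}

Thus the groups in Ivanov's problem are infinite and hyperbolic unless one of the two lattices belongs to an explicit finite list. For another example, let $w=(ab_1c_1ab_2c_2ab_3c_3)^{10}$ be the spider relator, in the notation of \cite{Pa}. The conjugates of $w^k$ in $\tilde E_6$ generate the lattice $3kE_6^*$, of minimal length $k\sqrt6$. Hence $Y_{555}/\langle\!\langle w^k\rangle\!\rangle$, the Bimonster for $k=1$, is infinite for every $k\geq5$.

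The closest earlier results are the Dehn filling theorems. For hyperbolic manifolds of finite volume, Mosher--Sageev \cite{MoS} and Fujiwara--Manning \cite{FM} extended the Gromov--Thurston $2\pi$ theorem by coning off the cusps. For relatively hyperbolic groups, Osin \cite{Os} and Groves--Manning \cite{GM1} showed that the peripheral quotients embed if the kernels avoid a finite set that depends on the group. Wise \cite{Wi} obtains virtually special fillings when the kernels lie in suitable subgroups of finite index.

However, Coxeter groups are often not relatively hyperbolic \cite{Ca}. An example is $[4^7]$, of rank $8$, for which Theorem~\ref{th:hyp} nevertheless gives hyperbolic quotients. Fillings along families of subgroups that may commute have been studied by coarse methods \cite{Da,DHS,MaS}, with constants depending on the group. We know of no earlier bound that is independent of the diagram, and no earlier $\CAT(0)$ filling theorem for general Coxeter groups.

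Our proof runs Moussong's construction \cite{Mo} with the wrong Gram matrix. We enlarge the acute dihedral angles slightly, so that the affine subdiagrams become positive definite while the wild ones stay indefinite. A spectral gap found by C.~McMullen \cite{Mc} allows one amount of enlargement to serve for all diagrams. In Section~\ref{sec:sph} we show that the toroids, now tiled by spherical simplices, are $\CAT(1)$. Theorems~\ref{th:main}, \ref{th:hyp} and~\ref{th:Y} are proved in Sections~\ref{sec:exist}, \ref{sec:hyp} and~\ref{sec:Y}, respectively.

We do not complete the list of finite universal polytopes of type $\{3,3,4,3,3\}$. Our method says nothing when one of the lattices has small level.

\section{Notation and preliminaries}
Let $m_{st}$ be the order of $st$, and let $B=(-\cos(\pi/m_{st}))_{s,t\in S}$. Principal submatrices are denoted by subscripts. A connected $T$ is spherical if and only if $B_T$ is positive definite, and affine if and only if $B_T$ is positive semidefinite and singular.

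For tame $T$, the group $G_T$ is a direct product of finite Coxeter groups and groups $W_J/\Lambda_J$. It contains $G_U$ for each $U\subseteq T$, because the proper parabolics of $W_J$ are finite and so meet $\Lambda_J$ trivially.

We call a symmetric $S\times S$ matrix $A$ with unit diagonal \emph{admissible} if
\begin{itemize}
\item $B_{st}\le A_{st}\le0$ for $s\ne t$, with $A_{st}=0$ only if $m_{st}=2$;
\item $A_T$ is positive definite for tame $T$, and has a negative eigenvalue for wild $T$.
\end{itemize}

\begin{lemma}\label{lem:gap}
Let $\theta=312/313$. Then $A=\theta B+(1-\theta)I$ is admissible.
\end{lemma}
\begin{proof}
Only wild $T$ need an argument. By \cite[Sect.~6]{Mc}, for such $T$ the largest eigenvalue of $2(I-B_T)$ is at least its value for $Y_{621}$, which is $2.00659\ldots$. As $2/\theta=2.00641\ldots$, the matrix $A_T=I-\theta(I-B_T)$ has a negative eigenvalue.
\end{proof}

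We follow \cite{BH} for metric geometry. All our polyhedral complexes have finitely many shapes of cells. Such a complex, built from cells of curvature $\kappa$, is locally $\CAT(\kappa)$ if and only if its tangent cones are $\CAT(0)$. A Euclidean cone is $\CAT(0)$ if and only if its base is $\CAT(1)$. We also use the following three facts.
\begin{itemize}
\item[(F1)] Let $\Sigma$ be a proper, cocompact, locally $\CAT(1)$ length space that is not $\CAT(1)$. Then there is $r\in(0,\pi)$ such that points at distance less than $r$ are joined by unique geodesics, triangles of perimeter less than $2r$ satisfy the $\CAT(1)$ inequality, and $\Sigma$ contains an isometrically embedded circle of length $2r$ \cite[II.4.16, II.4.17]{BH}.
\item[(F2)] A local isometry from a complete connected length space to a complete $\CAT(0)$ space is an isometric embedding \cite[II.4.14]{BH}.
\item[(F3)] Let $\kappa\le0$. Suppose that a simple complex of groups over a simply connected polyhedral complex has local developments of curvature at most $\kappa$. Then the local groups embed in their direct limit, and the corresponding development is $\CAT(\kappa)$ \cite[II.12.28]{BH}.
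\end{itemize}

Let $A$ be any symmetric matrix with unit diagonal and nonpositive entries elsewhere. Its \emph{nerve} $L(A)$ has one spherical simplex for each positive definite $A_T$, spanned by unit vectors with Gram matrix $A_T$.

\begin{lemma}\label{lem:mou}
(Moussong \cite[Sect.~5, 10]{Mo}, see also \cite[Appendix~I]{Dav}.) The nerve $L(A)$ is $\CAT(1)$. Suppose further that no principal submatrix of $A$ is positive semidefinite and singular, and that none is a direct sum of two matrices that both fail to be positive definite. Then $L(A)$ and its links have no closed geodesics of length at most $2\pi$, and $L(A)$ remains $\CAT(1)$ under all sufficiently small changes of its edge lengths. \qed
\end{lemma}
A gap in the original proof of the second part was repaired by M\"oller \cite{Moe}.

\section{Coxeter complexes with enlarged chambers}\label{sec:sph}
Fix an admissible $A$. For tame $T$ take a basis $(n_s)_{s\in T}$ of Euclidean space with Gram matrix $A_T$, and let
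\[
\Delta_T:=\{y\mid |y|=1,\ \langle y,n_s\rangle\geq0\text{ for all }s\in T\}.
\]
For $F=W_T$ or $G_T$, let $\Sigma(F)$ be the quotient of $F\times\Delta_T$ in which $(f,y)=(f',y)$ whenever $f^{-1}f'$ lies in the subgroup generated by the $s$ with $\langle y,n_s\rangle=0$. The copies of $\Delta_T$ are the \emph{chambers}, and the projection onto $\Delta_T$ is the \emph{folding}.

Combinatorially, $\Sigma(W_T)$ is the Coxeter complex. For affine $J$ we identify $\Sigma(W_J)$ with $E_J$ as a triangulated space, so that $\Sigma(G_J)=E_J/\Lambda_J$. Let $C(F)$ be the Euclidean cone on $\Sigma(F)$. It is the metric product of the cones belonging to the components of $T$.

\begin{prop}\label{prop:cox}
If $T$ is connected and tame, then $\Sigma(W_T)$ is $\CAT(1)$.
\end{prop}
\begin{proof}
We use induction on $|T|$. For $|T|\le2$ the complex $\Sigma=\Sigma(W_T)$ is a pair of points, a line, or a circle of length $2m_{st}\arccos(-A_{st})\ge2\pi$.

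Let $|T|\geq3$. The tangent cones of $\Sigma$ have the form $\R^k\times C(W_U)$ with $U\subsetneq T$, so $\Sigma$ is locally $\CAT(1)$. Suppose that it is not $\CAT(1)$, and let $\gamma$ be the circle of length $2r$ given by (F1). Call $p\in\gamma$ a \emph{turn} if no neighbourhood of $p$ in $\gamma$ lies in a single chamber. There are finitely many turns, and away from them $\gamma$ folds onto great circle arcs. As $\Delta_T$ lies in an open hemisphere, turns exist, and the arcs between them are shorter than $\pi$.

We claim that at a turn $p$, each of the two directions of $\gamma$ folds onto one of the vectors $n_s$. Take $a,a'\in\gamma$ on the two sides of $p$, at a small distance $\epsilon$ from it. No chamber contains both. Choose a shortest gallery from a chamber containing $a$ to a chamber containing $a'$. Every reflecting hyperplane crossed by this gallery strictly separates $a$ from $a'$ \cite[Prop.~3.78]{AB}. Let $M$ be the first of them, and $\rho$ its reflection. Then $p\in M$, and $M$ contains a facet, of type $s$ say, of a chamber containing $a$.

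Follow $\gamma$ from $p$ in either direction until it first returns to $M$. This arc and its image under $\rho$ are distinct and have the same ends, so their length is at least $r$. This holds in both directions, and so both arcs have length exactly $r$ and end at one point $q\in M$.

Put $e=d(a,\rho a)>0$, and suppose that $e<2\epsilon$. The isosceles triangles $(a,\rho a,p)$ and $(a,\rho a,q)$ then have perimeter less than $2r$. Their angles at $a$ add up to at least $\pi$, and so do their spherical comparison angles $\beta_1$, $\beta_2$. But
\[
\cos\beta_1+\cos\beta_2=\tan\frac e2\,\bigl(\cot\epsilon+\cot(r-\epsilon)\bigr)
=\frac{\tan(e/2)\sin r}{\sin\epsilon\,\sin(r-\epsilon)}>0,
\]
a contradiction. Hence $d(a,\rho a)=2\epsilon$.

Identify the first chamber of the gallery with $\Delta_T$. The foot of the perpendicular from $a$ to $n_s^\perp$ is a positive multiple of $a-\langle a,n_s\rangle n_s$. It lies in $\Delta_T$, as $A_{st}\le0$ for $t\ne s$. It is fixed by $\rho$, so its distance from $a$ is at least $\epsilon$. Thus the foot is $p$, which proves the claim.

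Now fold an arc between consecutive turns. We get a great circle arc in $\Delta_T$, of length $\phi\in(0,\pi)$, whose inward directions at its ends $y$, $y'$ are some $n_s$, $n_t$. Elementary trigonometry gives $A_{st}=-\cos\phi$, so $s\neq t$ and $\cos\phi\geq0$. It also gives
\[
y\sin\phi=n_t+n_s\cos\phi,\qquad y'\sin\phi=n_s+n_t\cos\phi .
\]
For $u\in T\setminus\{s,t\}$, both left-hand sides have nonnegative inner product with $n_u$. This forces $A_{tu}=A_{su}=0$, which is impossible for a connected $T$ with $|T|\geq3$.
\end{proof}

Call the family $(\Lambda_J)$ \emph{long} for $A$ if, for every affine $J$, each nontrivial element of $\Lambda_J$ moves each point of $\Sigma(W_J)$ through a distance of at least $2\pi$.

\begin{coro}\label{cor:cone}
If $(\Lambda_J)$ is long, then $C(G_T)$ is $\CAT(0)$ for all tame $T$.
\end{coro}
\begin{proof}
By Proposition~\ref{prop:cox} it suffices to show that $\Sigma(G_J)$ is $\CAT(1)$ for affine $J$. The group $\Lambda_J$ acts freely on $\Sigma(W_J)$, so the quotient is locally $\CAT(1)$. A closed geodesic shorter than $2\pi$ would lift to a closed geodesic in $\Sigma(W_J)$, and there is none. Now apply (F1).
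\end{proof}

The following estimate is independent of the rank.

\begin{lemma}\label{lem:length}
Let $A$ be as in Lemma~\ref{lem:gap}, and let $J$ be affine. Any path in $\Sigma(W_J)$ joining two distinct parallel reflecting hyperplanes has length at least $\pi/50$. Consequently, a family with all levels at least $100$ is long.
\end{lemma}
\begin{proof}
The folded path meets every facet of $\Delta_J$. Otherwise the path would stay in the open star of one vertex, and both hyperplanes would pass through that vertex.

The eigenvalues of $A_J$ lie in $[1-\theta,1+\theta]$, and $(1+\theta)/(1-\theta)=25^2$. So the linear map $y\mapsto(\langle y,n_s\rangle)_{s\in J}$ induces a $25$-Lipschitz map from $\Delta_J$ to the nonnegative orthant of the standard unit sphere in $\R^J$. Along the image of our path, each coordinate vanishes at some moment. Change the sign of that coordinate from this moment on. The result is a path of the same length from the nonnegative orthant to the nonpositive one, and so this length is at least $\pi/2$. This proves the first assertion.

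If $\Lambda_J$ has level at least $100$ and $0\ne\lambda\in\Lambda_J$, then $\alpha(\lambda)\geq100$ for some $\alpha\in\Phi_J$. Take a path of length $l$ from a point to its image under $\lambda$, and concatenate $k$ successive translates of it. The result contains $100k-1$ non-overlapping subpaths joining consecutive hyperplanes $\alpha=j$ and $\alpha=j+1$. Thus $kl\geq(100k-1)\pi/50$ for all $k$, and $l\geq2\pi$.
\end{proof}

\section{Existence of the amalgam}\label{sec:exist}
Theorem~\ref{th:main} is a consequence of Lemmas~\ref{lem:gap} and~\ref{lem:length} and the next statement.

\begin{theorem}\label{th:long}
If $(\Lambda_J)$ is long for some admissible $A$, then (1)--(3) of Theorem~\ref{th:main} hold.
\end{theorem}
\begin{proof}
For tame $T$, give $\R^T\subseteq\R^S$ the inner product $A_T$, and set
\[
K_T:=\{x\in\R^T\mid x_s\geq0\text{ and }(Ax)_s\le1\text{ for all }s\in T\}.
\]
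This polyhedron is bounded, since $\langle x,x\rangle\le\sum_s x_s$ on it. If $x_s=0$ then $(Ax)_s\le0$, so the two facets indexed by $s$ are disjoint. Also, $A_U^{-1}$ has nonnegative entries for each $U\subseteq T$. It follows that $K_T$ is a combinatorial cube, with vertices $A_U^{-1}(1,\dots,1)\in\R^U$.

Let $K$ be the union of the $K_T$. It is a compact piecewise Euclidean complex, star-shaped about $0$, and it subdivides to the order complex of the poset of tame sets. For $x\in K$ put
\[
I(x):=\{s\mid (Ax)_s=1\}\ \subseteq\ V(x):=\{s\mid x_s>0\},
\]
and let $K^U:=\{x\mid U\subseteq I(x)\}$. Attaching $G_U$ to $K^U$, for tame $U$, defines a simple complex of groups over $K$. Its direct limit is $G$, because each defining relation of $G$ involves a tame set of generators. Its development is
\[
X:=(G\times K)/\sim,\qquad (g,x)\sim(h,x)\iff g^{-1}h\in \langle I(x)\rangle .
\]
We call the translates of $K$ the chambers of $X$.

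Let $x\in K_T$, with $I=I(x)$ and $V=V(x)$. The tangent cone of $K_T$ at $x$ is given by $(Av)_s\le0$ for $s\in I$ and $v_s\geq0$ for $s\in T\setminus V$. The normals to the first set of conditions span $\R^I$, and those to the second set are orthogonal to $\R^V$. Hence the tangent cone of the local development at $x$ is the metric product
\begin{equation}\label{eq:cone}
\R^{|V\setminus I|}\times C(G_I)\times\Cone\bigl(\Lk(V,L(A))\bigr).
\end{equation}
It is $\CAT(0)$ by Corollary~\ref{cor:cone} and Lemma~\ref{lem:mou}. Now (F3) gives (2).

For an arbitrary $T\subseteq S$, let $K(T)=K\cap\R^T$, and let $X(T)$ be the complex constructed in the same way from $G_T$ and $A_T$. On the cones \eqref{eq:cone}, the natural map $X(T)\to X$ is the identity in the first two factors. In the third it is induced by the inclusion $L(A_T)\subseteq L(A)$.

The double of $L(A)$ along $L(A_T)$ is again a nerve: put the entry $-1$ between the two copies of $S\setminus T$. So the cones on its links are $\CAT(0)$, and the fixed sets in them of the involution swapping the two copies are convex. Therefore $\Cone(\Lk(V,L(A_T)))$ is convex in $\Cone(\Lk(V,L(A)))$, and $X(T)\to X$ is a local isometry. By (F2) it is an isometric embedding. As $0\in K$ has trivial stabiliser, $G_T$ embeds in $G$.

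For $T,U\subseteq S$ we have
\[
X(T)\cap X(U)=(G_T\cap G_U)\,K(T\cap U).
\]
The components of the right-hand side correspond to the cosets of $G_{T\cap U}$ in $G_T\cap G_U$. The left-hand side is convex, so there is only one coset. This proves (1).

Finally, if $G$ is finite then it fixes a point of $X$, and so $G=G_T$ with $T$ tame. By (1) this forces $T=S$, which proves (3).
\end{proof}

\section{The hyperbolic case}\label{sec:hyp}
In this section no $\Lambda_J$ is trivial, so $G$ acts on $X$ properly and cocompactly.

\begin{prop}\label{prop:hyp}
Let $(\Lambda_J)$ be long for an admissible $A$. If two wild subsets commute, then $G$ is not hyperbolic. Otherwise $X$ has a $G$-invariant piecewise hyperbolic $\CAT(-1)$ metric, whose tangent cones differ from \eqref{eq:cone} only in the last factor.
\end{prop}
\begin{proof}
In the first case $G$ contains a direct product of two infinite groups, by Theorem~\ref{th:long}. This cannot happen in a hyperbolic group.

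In the second case we proceed as Moussong did for Coxeter groups. For tame $T$, take hyperplanes $H_s$, $s\in T$, through one point of hyperbolic $|T|$-space, bounding a cone with Gram matrix $A_T$. Let $o$ be the point of this cone at distance $\epsilon$ from every $H_s$. Let $H'_t$ be the hyperplane through $o$ orthogonal to all $H_s$ with $s\ne t$. The $H_s$ and $H'_t$ bound a combinatorial cube, which replaces $K_T$.

These cubes fit together as before. The orthogonality relations give \eqref{eq:cone} again, with $L(A)$ replaced by the link at $o$. The edges of this link have cosines $(A_{st}+\sinh^2\epsilon)/\cosh^2\epsilon$. For small $\epsilon$ it is $\CAT(1)$, by the second part of Lemma~\ref{lem:mou}, and (F3) applies.
\end{proof}

For the rest of the section all levels are at least $100$, the matrix $A$ is that of Lemma~\ref{lem:gap}, and $X$ carries this $\CAT(-1)$ metric. We have to show that $G$ is virtually special.

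\subsection{Constructing walls}
A single reflecting hyperplane does not separate a toroid. We therefore pair it with a distant parallel one, much as opposite edges of a relator are paired in the cubulation of small cancellation groups \cite{Wi}.

Let $T$ be tame. A pair $(w,s)\in W_T\times T$ determines a \emph{root}. This is the half-space, in the Coxeter complex of the component of $s$, that contains the chamber of $w$ but not that of $ws$. For a root $\beta=\{\alpha\geq k\}$ of an affine component $J$, put $\beta^*=\{\alpha\le k+50\}$, so that $\beta^{**}=\beta$. Let the class of $\beta$ be $\Lambda_J\beta\cup\Lambda_J\beta^*$. A root of a spherical component forms a class by itself.

This defines a $G_T$-invariant equivalence relation on $G_T\times T$, whose classes we call \emph{local walls}. Distinct roots in one class have parallel boundaries, at least $50$ steps apart.

\begin{lemma}\label{lem:local}
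Let $T$ be tame, and let $\omega$ be a local wall of $G_T$.
\begin{enumerate}
\item[(a)] For $U\subseteq T$, the set $\omega\cap(G_U\times U)$ is empty or a local wall of $G_U$.
\item[(b)] $G_T$ has a $2$-colouring in which $g$ and $gs$ differ exactly when $(g,s)$ or $(gs,s)$ lies in $\omega$.
\item[(c)] The union over $(g,s)\in\omega$ of the $s$-facets of the chambers $g$ is convex in $C(G_T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a spherical component all this is clear, so let $T=J$ be affine. The boundaries of the roots of a proper parabolic have a common point, which gives (a). For (b), colour the slabs $\lambda(\beta\cap\beta^*)$, $\lambda\in\Lambda_J$, black and the rest white.

For (c), take a geodesic in $\Sigma(G_J)$, shorter than $\pi$, with ends on these facets, and lift it to $\Sigma(W_J)$. By Lemma~\ref{lem:length}, hyperplanes $50$ or more steps apart are at distance at least $\pi$. So both ends of the lift lie on the same hyperplane. Its reflection fixes the lift, by Proposition~\ref{prop:cox} and uniqueness of geodesics.
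\end{proof}

The $G$-translates of these relations generate an equivalence relation on $G\times S$. Let $\omega$ now be one of its classes. Take a copy of $K^{\{s\}}$ for each $(g,s)\in\omega$. Glue the copies for $(g,s)$ and $(h,t)$ at a common point $x$ if $(1,s)$ and $(g^{-1}h,t)$ lie in one local wall of $G_{I(x)}$. We obtain a connected complex $M$ with a natural map to $X$.

By (a), this map identifies each tangent cone of $M$ with the subset of \eqref{eq:cone} given by one local wall in the factor $C(G_I)$. By (c) and (F2), it embeds $M$ in $X$ as a convex subset. We call $M$ a \emph{wall}.

In particular, $\omega$ meets each set $gG_T\times T$, with $T$ tame, in at most one translated local wall. As $G$ is the direct limit of the $G_T$, the colourings in (b) combine to a $2$-colouring of $G$. Let $X^+$ and $X^-$ be the unions of the chambers of each colour. Then $X^+\cap X^-=M$, so both \emph{half-spaces} $X^\pm$ are convex. We say that $M$ \emph{separates} the points of $X^+\setminus M$ from those of $X^-\setminus M$, and use the same word for local walls in $\Sigma(G_T)$.

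There are finitely many orbits of walls. The stabiliser of $\omega$ is transitive on the pairs $(g,s)\in\omega$ with given $s$. So the stabiliser of $M$ acts cocompactly on $M$, and is quasiconvex.

Local walls may fail to separate distant points of a toroid; this happens for multiples of the root lattice $E_6$. The next lemma controls the failure.

\begin{lemma}\label{lem:unsep}
Let $J$ be affine, and let $D\subseteq\Sigma(G_J)$ have no two points separated by a local wall. Then lying in a common chamber is an equivalence relation on $D$. It has finitely many classes, and they are open in $D$.
\end{lemma}
\begin{proof}
Let $y,z\in E_J$ lift points of $D$. For $\alpha\in\Phi_J$ write $\alpha(\Lambda_J)=m_\alpha\Z$, with $m_\alpha\geq100$, and let $c(\alpha)$ be a multiple of $m_\alpha$ nearest to $\alpha(y-z)$.

Suppose that an integer lies strictly between $\alpha(y)$ and $\alpha(z)+c(\alpha)$, and let $k$ be the largest one. One of these two numbers is then in $(k,k+1]$. The other is in $(k-m_\alpha/2,k)$, hence in $(k+50-m_\alpha,k)$. So the local wall of $\{\alpha\geq k\}$ separates our points, a contradiction. In particular, $|\alpha(y-z)-c(\alpha)|\le1$.

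Suppose now that $|\alpha(y-z)|\le2$ for all $\alpha$. Then every $c(\alpha)$ is zero, so no reflecting hyperplane strictly separates $y$ from $z$, and they lie in a common chamber. This gives both transitivity and openness. The number of classes is at most the number of chambers.
\end{proof}

\subsection{Virtual specialness}
We use the following results on a hyperbolic group $\Gamma$.
\begin{itemize}
\item[(F4)] Finitely many orbits of walls with quasiconvex stabilisers give a cocompact action of $\Gamma$ on the dual $\CAT(0)$ cube complex \cite{Sa,HW}. Its cell stabilisers are quasiconvex, and if they are virtually special then so is $\Gamma$ \cite[Theorems~A and~D]{GM2}.
\item[(F5)] Suppose that for any distinct $\xi,\eta\in\partial\Gamma$ there are a quasiconvex subgroup $\Gamma_0$ and a $\Gamma_0$-invariant locally constant function on $\partial\Gamma\setminus\partial\Gamma_0$ taking different values at $\xi$ and $\eta$. (Such a $\Gamma_0$ has codimension one.) Then $\Gamma$ acts properly and cocompactly on a $\CAT(0)$ cube complex \cite[Theorem~1.4]{BW}, and so is virtually special \cite{Ag}.
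\end{itemize}

\begin{proof}[Proof of Theorem~\ref{th:hyp}]
Let $H$ be a cell stabiliser for the action of $G$ on the cube complex dual to our walls. By (F4), $H$ is quasiconvex, and we must show that it is virtually special. We may assume that $H$ is non-elementary. By an \emph{$H$-line} we mean a geodesic line of $X$ with both ends in $\partial H$.

\emph{Step 1. All $H$-lines lie in a closed, convex, $H$-invariant set $Z$, no two points of which are separated by a wall.}
Suppose that a wall $M$ separates two points of an $H$-line. Pairs of fixed points of loxodromic elements are dense in $\partial H\times\partial H$. So $M$ also separates two points on the axis of some $h\in H$, and meets this axis in a compact interval. The walls $h^kM$ show that $\langle h\rangle$ has unbounded orbits in the cube complex. This is impossible, as $H$ stabilises a cell.

Hence every wall bounds a half-space whose boundary at infinity contains $\partial H$. Let $Z$ be the intersection of all such half-spaces.

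\emph{Step 2. Cutting $Z$ along affine strata.}
Let $J$ be affine, and let $J^\perp$ be the set of generators outside $J$ that commute with $J$. Every tame set containing $J$ lies in $J\cup J^\perp$. Put $P=G_{J^\perp}K^J$. This is a connected subcomplex, given in each cone \eqref{eq:cone} by the apex of the factor $C(G_J)$. So $P$ is convex. Its stabiliser $G_J\times G_{J^\perp}$ acts on it cocompactly.

Let $N$ be the set of points at distance strictly between $0$ and $\delta$ from $P$, where $\delta$ is small. A point of $N$ has the form $[fg,x]$, with $f\in G_J$, $g\in G_{J^\perp}$ and $I(x)\subseteq J\cup J^\perp$. Send it to $[f,y]$, where $y\in\Delta_J$ has coordinates $\langle y,n_s\rangle$ proportional to $1-(Ax)_s$. This defines a continuous equivariant map $\nu:N\to\Sigma(G_J)$.

Consider the wall extending a local wall of $G_J$. If its class contains $(f,s)$, then it contains $(fg,s)$ for all $g\in G_{J^\perp}$. It meets the pairs of each coset $gG_{J\cup\{t\}}$, $t\in J^\perp$, in just one local wall. So the colour of $fg$ depends only on $f$. Consequently, points of $N$ whose images are separated by a local wall are separated by a wall, and Lemma~\ref{lem:unsep} applies to $D=\nu(Z\cap N)$.

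Suppose that $Z$ meets $P$. Take $p\in Z\cap P$, and let $z$ be a point of $Z\setminus P$ or of $\partial H\setminus\partial P$. The distance to $P$ is a convex function, so the geodesic from $p$ to $z$ meets $N$ in a nonempty interval. This interval lies in $Z$, and $\nu$ maps it into a single class $\ell(z)$ of $D$. Geodesics vary continuously with their ends, so this class is a locally constant function of $(p,z)$. As $Z\cap P$ is connected, it does not depend on $p$.

The stabiliser of $P$ in $H$ is an intersection of quasiconvex subgroups. It is therefore quasiconvex, with limit set $\partial H\cap\partial P$. It permutes the finitely many classes of $D$, so a subgroup $H_0$ of finite index in it preserves $\ell$. The same applies to every $G$-translate of $P$.

\emph{Step 3. Separating the ends of an $H$-line $\gamma$.}
There is a point $p\in\gamma$ near which $\gamma$ does not lie in a single chamber. Otherwise $\gamma$ would project to an infinite local geodesic in $K$, which is compact and convex in $X$.

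In the cone \eqref{eq:cone} at $p$, there is then a component $T$ of $I$ such that the projections of the two directions of $\gamma$ to $C(G_T)$ lie in no common chamber. If $T$ were spherical, a wall would separate two points of $\gamma$, contrary to Step~1. So $T$ is affine. The corresponding translate of $P$ meets $\gamma$ only in $p$, and $\ell$ takes different values at the two ends of $\gamma$.

By (F5), $H$ is virtually special, and by (F4) so is $G$. Virtually special groups are linear and residually finite \cite{HaW}. If $S$ is wild, then $G$ is infinite, so it has arbitrarily large finite quotients that are faithful on each of the finite groups $G_J$. Together with Proposition~\ref{prop:hyp}, this completes the proof.
\end{proof}

\begin{problem}
Under the hypothesis of Theorem~\ref{th:main}, is $G$ residually finite also when two wild subsets commute?
\end{problem}

\section{The case of $Y$-diagrams}\label{sec:Y}
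Here we deform the Gram matrix only at the branch node $a$.

\begin{proof}[Proof of Theorem~\ref{th:Y}]
Add $\kappa>0$ to the entry $B_{aa}$, and let $A$ be the result, rescaled to have unit diagonal. A subdiagram avoiding $a$ is spherical. For a subdiagram $Y_{ijk}$, the Schur complement at $a$ is, before rescaling,
\[
\kappa+\frac{\chi}{2},\qquad \chi=\frac1{i+1}+\frac1{j+1}+\frac1{k+1}-1 .
\]
The subdiagram is wild exactly when $\chi<0$. In this case $\chi\le-1/42$, and inside $Y_{332}$ even $\chi\le-1/12$. So $A$ is admissible for $\kappa<1/84$, and in the case of $Y_{332}$ for $\kappa<1/24$.

Let $J$ have type $\tilde E_6$, $\tilde E_7$ or $\tilde E_8$, and let $n=3$, $4$ or $6$ be the coefficient of $a$ in the null root. Place the origin of $E_J$ at the vertex of the fundamental alcove opposite the facet $a$. Consecutive parallel hyperplanes are $1/2$ apart, so the altitude from this vertex is $1/(2n)$.

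The vertex belonging to the $j$-th node of an arm with $k-1$ nodes has squared norm $jk/(2(k-j)n^2)$. Here $j<k\le n$. So the alcove lies in the ball of radius $R$ about the origin, where $R^2=(n-1)/(2n)$.

Let $u_s$ be the inward unit normals of the alcove. In $E_J\oplus\R$ we may take $n_s=(u_s,0)$ for $s\neq a$, and $n_a$ proportional to $(u_a,\sqrt\kappa)$. Then $\Delta_J$ is the central projection to the unit sphere of the alcove placed at height $h=1/(2n\sqrt\kappa)$. This projection multiplies lengths of paths by at least $h/(h^2+R^2)$. Hence the family is long if all nonzero vectors of each $\Lambda_J$ have length at least
\[
2\pi\Bigl(h+\frac{R^2}h\Bigr)=2\pi\Bigl(\frac1{2n\sqrt\kappa}+(n-1)\sqrt\kappa\Bigr).
\]
Table~\ref{tab:Y} lists this bound at the limiting values of $\kappa$. Take $\kappa$ slightly below the limit, and apply Theorem~\ref{th:long} and Proposition~\ref{prop:hyp}. No two wild subsets commute, as each contains $a$.
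\end{proof}

\begin{table}[h]
\begin{tabular}{ccccc}
\hline
$W$ & $\kappa$ & $\tilde E_6$ & $\tilde E_7$ & $\tilde E_8$\\
\hline
$Y_{pqr}$ & $1/84$ & $10.97$ & $9.26$ & $8.23$\\
$Y_{332}$ & $1/24$ & $7.70$ & $7.70$ & ---\\
\hline\\
\end{tabular}
\caption{Sufficient minimal lengths for the lattices $\Lambda_J$, rounded up.\label{tab:Y}}
\end{table}

\begin{problem}
Is $Y_{555}/\langle\!\langle w^k\rangle\!\rangle$ infinite for $k=2,3,4$? What is the least number that can replace $100$ in Theorem~\ref{th:main}(1) and (3)?
\end{problem}

\end{document}
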